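\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}}
\def\sA{{\mathscr A}} \def\sB{{\mathscr B}} \def\sF{{\mathscr F}} \def\sP{{\mathscr P}}
\def\sR{{\mathscr R}} \def\sV{{\mathscr V}} \def\sX{{\mathscr X}} \def\sY{{\mathscr Y}}
\def\bfe{{\mathbf e}} \def\bfk{{\mathbf k}} \def\bfn{{\mathbf n}} \def\bfv{{\mathbf v}}
\def\bfw{{\mathbf w}} \def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}} \def\bfz{{\mathbf z}}
\def\bfnu{{\boldsymbol\nu}} \def\bfsig{{\boldsymbol\sigma}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Character sums over progressions]{Generalised progressions, large character sums,\\ and the P\'olya--Vinogradov inequality}
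\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that the sum of a primitive character modulo $q$ over a proper generalised arithmetic progression of rank $r$ is $O(q^{1/2}(\log q)^r)$. He asked whether the Generalised Riemann Hypothesis improves this bound as it does for intervals, and for examples of large sums. We construct sums of size $q^{1/2}(\log q)^{r-2}$ for each $r\ge 3$, so that the logarithms cannot be replaced by iterated logarithms. We also remove the hypothesis of properness from the upper bound, by estimating the low moments of exponential sums over arbitrary progressions. The exponent of the logarithm then becomes $r2^r$, and we show that exponential growth in $r$ is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}
The inequality of P\'olya and Vinogradov bounds the sum of a primitive character modulo $q$ over an interval by $O(q^{1/2}\log q)$. On the Generalised Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV1977} replaced $\log q$ by $\log\log q$, and examples of Paley \cite{Pal1932} show that no more is possible. In this paper we show that progressions of higher rank behave differently. Their character sums can exceed $q^{1/2}$ by a large power of $\log q$, and the largest attainable power grows linearly or exponentially with the rank, according as the progressions are or are not required to be proper.

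We first fix our terminology.

\begin{definition}\label{definition1.1}
Let $G$ be an abelian group.
\begin{enumerate}
\item[(a)] A {\it progression of rank $r$} in $G$ is a set of the form
\begin{equation}\label{1.1}
\sA=\{a_0+x_1a_1+\ldots+x_ra_r:x_i\in\Z,\ 0\le x_i<N_i\},
\end{equation}
where $a_0,\ldots,a_r\in G$ and $N_1,\ldots,N_r\in\mathbb N$.
\item[(b)] This progression is {\it proper} if $|\sA|=N_1\cdots N_r$.
\end{enumerate}
\end{definition}

In a sum over $\sA$, each element is counted once, however many representations it may have. Given a character $\chi$ modulo $q$, write $S_r(\chi)$ for the maximum of $|\sum_{n\in\sA}\chi(n)|$ over the proper progressions of rank $r$ in $\Z/q\Z$, and $S_r^*(\chi)$ for the maximum over all progressions of rank $r$. Shao \cite[Theorem 1.1]{Sha2013} proved that when $\chi$ is primitive, one has
\begin{equation}\label{1.2}
S_r(\chi)\ll q^{1/2}(\log q)^r.
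\end{equation}
Some condition such as primitivity is needed, since the real non-principal character modulo $q=3^h$ has sum $q/3$ over the class $1$ modulo $3$. In \cite[\S5]{Sha2013}, Shao asks whether GRH permits \eqref{1.2} to be improved as in the case of intervals, and he asks for a family of characters with $S_r(\chi)$ large. We take up both questions in \S2.

\begin{theorem}\label{theorem1.2}
Let $r\ge 3$. There is a natural number $m=m(r)$ such that, for every sufficiently large prime $p$, some primitive character $\chi$ modulo $q=p^m$ satisfies
\[
S_r(\chi)\gg q^{1/2}(\log q)^{r-2}.
\]
\end{theorem}

This conclusion is unconditional. Hence no bound of the shape $q^{1/2}(\log q)^{o(1)}$ holds for any rank $r\ge 3$, with or without GRH, and the infimum of the exponents admissible in \eqref{1.2} lies between $r-2$ and $r$. We do not determine its position in this range, and our construction gives no information for $r=2$ or for prime moduli.

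The proof of \eqref{1.2} uses properness to factorise the exponential sum over $\sA$ into geometric series. No such factorisation is available in general. Already the set of sums $x_1a_1+\ldots+x_ra_r$, with $a_i\in\mathbb N$, displays near its ends all the irregularities of a numerical semigroup. In \S\S3 and 4 we show that the low moments of the exponential sum can nonetheless be controlled. Equip the dual $\widehat G$ of the discrete group $G$ with its Haar probability measure, and put
\[
I_s(\sA)=\int_{\widehat G}\Bigl|\sum_{a\in\sA}\gamma(a)\Bigr|^s\d\gamma .
\]

\begin{theorem}\label{theorem1.3}
Let $\sA$ be a progression of rank $r$, proper or not, in an abelian group. Then
\[
I_1(\sA)\ll(\log(2|\sA|))^{r2^r}\quad\text{and}\quad I_s(\sA)\ll|\sA|^{s-1}\quad(s>1),
\]
where the implicit constants depend at most on $r$ and $s$.
\end{theorem}

For $s>1$ this is the bound satisfied by an interval of $|\sA|$ integers. The same argument gives a P\'olya--Vinogradov inequality for all progressions.

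\begin{theorem}\label{theorem1.4}
Let $\chi$ be a primitive character modulo $q$, and let $\sA$ be any progression of rank $r$ in $\Z/q\Z$. Then
\[
\sum_{n\in\sA}\chi(n)\ll q^{1/2}\bigl(\log(2+|\sA|q^{-1/2})\bigr)^{r2^r}.
\]
\end{theorem}

Thus there is cancellation as soon as $|\sA|q^{-1/2}\rightarrow\infty$. For intervals, estimates of this shape are due to Fouvry, Kowalski, Michel, Raju, Rivat and Soundararajan \cite{FKMRRS2017}. For proper progressions and prime moduli, Fouvry, Kowalski and Michel \cite[Theorem 4.1]{FKM2013} obtained cancellation in the same range, with the bound $|\sA|(q^{1/2}/|\sA|)^{1/(r+2)}$.

One might suspect that the large exponent in Theorem \ref{theorem1.4} is an artefact of the proof. We show in \S5 that it has the correct type of growth.

\begin{theorem}\label{theorem1.5}
Let $r\ge 8$. There is a natural number $m=m(r)$ such that, for every sufficiently large prime $p$, some primitive character $\chi$ modulo $q=p^m$ satisfies
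\[
S_r^*(\chi)\gg q^{1/2}(\log q)^{2^{\lfloor r/4\rfloor-2}}.
\]
\end{theorem}

Since a primitive character sum over $\sA$ has modulus at most $q^{1/2}I_1(\sA)$, the exponent in the first estimate of Theorem \ref{theorem1.3} must likewise grow exponentially. For proper progressions, Shao \cite[Theorem 3.1]{Sha2013} showed that the exponent $r$ suffices. In \S6 we determine exactly when this remains true without properness.

\begin{theorem}\label{theorem1.6}
When $r\le 3$, every progression $\sA$ of rank $r$ satisfies $I_1(\sA)\ll(\log(2|\sA|))^r$. When $r\ge 4$ and $q$ is sufficiently large, there is a progression $\sA$ of rank $r$ in $\Z/q\Z$ with $I_1(\sA)\gg(\log q)^{r+1}$.
\end{theorem}

We comment briefly on the methods and their antecedents. By Postnikov's formula \cite{Pos1956}, a character modulo $p^m$ is a polynomial phase on the class $1$ modulo $p$. We choose the character so that, on certain frequencies at which the exponential sum over the progression is large, this phase reduces to one monomial. Completion then leads to a sum of the form
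\[
\sum_{k_1,\ldots,k_{r-1}}\frac{e(\alpha k_1\cdots k_{r-1})}{k_1\cdots k_{r-1}}.
\]
The unboundedness of such multiple Hilbert transforms is familiar, in two variables, from the work of Fefferman \cite{Fef1971} and Garaev \cite{Gar2002}.

For the upper bounds, we represent each element of $\sA$ by a point $\bfx$ lying as deep as possible in the box of coefficients, and cover these points by smooth cutoffs. A parity argument, of the kind used by Doignon \cite{Doi1973} in his Helly theorem for lattices, shows that the cutoffs overlapping at any element have essentially at most $2^r$ shapes. The closest structural results known to us are those of Kannan \cite{Kan1992} and Barvinok and Woods \cite{BW2003}, which give short descriptions of projections of the lattice points in a polytope. We make no use of them, though their methods might also yield a polylogarithmic bound with some exponent.

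Throughout, we write $e(z)=e^{2\pi{\rm i}z}$, and $\{\theta\}$ and $\|\theta\|$ denote the fractional part of $\theta$ and its distance to the nearest integer. Implicit constants may depend on the rank, on $s$, and on the fixed data of Lemmas \ref{lemma2.2} and \ref{lemma2.3}. For a finitely supported function $f$ on $G$, we put
\[
\widehat f(\gamma)=\sum_{a\in G}f(a)\gamma(a)\quad\text{and}\quad\|f\|_W=\int_{\widehat G}|\widehat f(\gamma)|\d\gamma .
\]
This norm is unchanged by translation and by multiplication by characters of $G$. With $\|\cdot\|_2$ denoting the $\ell^2$-norm, it satisfies the standard inequalities
\begin{equation}\label{1.3}
\|fg\|_W\le\|f\|_W\|g\|_W\quad\text{and}\quad\|f*g\|_W\le\|f\|_2\|g\|_2.
\end{equation}

\section{Large character sums, I}
In this section we construct characters that correlate with sets defined by conditions on digits. We work in enough generality to serve for Theorem \ref{theorem1.5} as well. Our first lemma allows us to isolate chosen frequencies after completing the sum.

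\begin{lemma}\label{lemma2.1}
Let $\chi$ be a primitive character modulo $q$, let $\sB\subseteq\Z/q\Z$, and put $B(b)=\sum_{n\in\sB}e(bn/q)$. Whenever $w:\Z/q\Z\rightarrow\mathbb C$ satisfies $\|w\|_W\le 1$, one has
\[
\max_y\Bigl|\sum_{n\in\sB}\chi(n+y)\Bigr|\ge q^{-1/2}\Bigl|\sum_{b=1}^qw(b)\overline\chi(b)B(b)\Bigr|.
\]
\end{lemma}

\begin{proof}
The Gauss sum $\tau(\overline\chi)$ has modulus $q^{1/2}$, and
\[
\tau(\overline\chi)\sum_{n\in\sB}\chi(n+y)=\sum_{b=1}^q\overline\chi(b)B(b)e(by/q).
\]
Write $w(b)=\sum_yc_ye(by/q)$, so that $\sum_y|c_y|\le 1$. We obtain the lemma by multiplying this identity by $c_y$ and summing over $y$.
\end{proof}

Next we bound a multiple Hilbert transform from below. When $K\in\mathbb N$, put $\omega(k)=1-|k|/K$ for odd $k$ with $|k|<K$, and $\omega(k)=0$ for all other integers $k$. Sums weighted by $\omega$ are taken over its support.

\begin{lemma}\label{lemma2.2}
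Let $d\ge 2$ be fixed, let $K$ be large, and suppose that $\frac18K^{1-d}\le|\alpha|\le\frac14K^{1-d}$. Then the sum
\[
J(\alpha)=\sum_{k_1,\ldots,k_d}\frac{\omega(k_1)\cdots\omega(k_d)}{k_1\cdots k_d}e(\alpha k_1\cdots k_d)
\]
satisfies $|J(\alpha)|\gg(\log K)^{d-1}$.
\end{lemma}

\begin{proof}
We may suppose that $\alpha>0$. Summing over the signs of the variables, we find that
\[
J(\alpha)=2^d{\rm i}\sum_{k_1,\ldots,k_{d-1}>0}\frac{\omega(k_1)\cdots\omega(k_{d-1})}{k_1\cdots k_{d-1}}\,\Theta(\alpha k_1\cdots k_{d-1}),
\]
where $\Theta(\beta)=\sum_{k>0}\omega(k)k^{-1}\sin(2\pi k\beta)$. Every argument of $\Theta$ occurring here lies in $(0,\frac14]$.

The Fej\'er--Jackson inequality states that $\sum_{k\le n}k^{-1}\sin kx\ge 0$ for $0\le x\le\pi$. Adding the inequalities for $x$ and $\pi-x$, we see that the same holds with $k$ restricted to be odd. Since $\Theta$ is an average of such sums, it is non-negative on $(0,\frac14]$. Moreover, $\Theta$ is the convolution of the Fej\'er kernel of order $K$ with $\frac\pi4\,{\rm sgn}(\sin 2\pi\beta)$. This kernel has mass $O((K\beta)^{-1})$ outside $[-\beta,\beta]$, and so
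\[
\Theta(\beta)=\tfrac14\pi+O((K\beta)^{-1})\quad(0<\beta\le\tfrac14).
\]
By positivity we may retain only the terms with $K^{1-1/d}\le k_i\le K/2$ for $1\le i<d$. For these one has $K\alpha k_1\cdots k_{d-1}\ge K^{1/d}/8$ and $\omega(k_i)\ge\frac12$, and they contribute $\gg(\log K)^{d-1}$.
\end{proof}

We now describe the sets. Fix integers $d\ge 2$ and $u\ge 1$, and a set $\sF$ of $D=du$ non-negative integers, partitioned into blocks $\sF_1,\ldots,\sF_u$ of $d$ elements each. We call the partition {\it separating} if, for each $j$, the sum of the elements of $\sF_j$ has no other representation as a sum of $d$ elements of $\sF$. Here repetitions are allowed and order is ignored. Fix also an integer $E\ge d\max\sF+2$. When $p$ is an odd prime, put
\[
m=(d+1)E,\quad q=p^m,\quad\theta=\frac{p-1}{2p},
\]
and define
\begin{align*}
\sP_0&=\{n\in\Z/q\Z:\{n/q\}<\theta\},\\
\sP&=\{n\in\sP_0:\text{$\{p^{E+f}n/q\}<\theta$ for all $f\in\sF$}\}.
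\end{align*}
The condition $\{p^hn/q\}<\theta$ says that the digit of $p^{m-1-h}$ in the base $p$ expansion of $n$ is smaller than $(p-1)/2$.

\begin{lemma}\label{lemma2.3}
Suppose that the partition is separating and that $p$ is sufficiently large. Then there is a primitive character $\chi$ modulo $q$ with the following property. If $\sB\subseteq\Z/q\Z$ contains precisely the same multiples of $p^E$ as one of the sets $\sP$ and $\sP_0\setminus\sP$, then
\[
\max_y\Bigl|\sum_{n\in\sB}\chi(n+y)\Bigr|\gg q^{1/2}(\log q)^{u(d-1)}.
\]
\end{lemma}

\begin{proof}
For a vector $\bfnu=(\nu_f)_{f\in\sF}$ of non-negative integers, write $|\bfnu|=\sum\nu_f$ and $h(\bfnu)=\sum\nu_f(E+f)$. Put $l_j=\sum_{f\in\sF_j}(E+f)$, so that $dE\le l_j\le m-2$. If $|\bfnu|>d$ then $h(\bfnu)\ge m$, and if $|\bfnu|<d$ then $h(\bfnu)<dE$. Since the partition is separating, it follows that $h(\bfnu)=l_j$ only when $\bfnu$ is the indicator vector of $\sF_j$. In particular, the $l_j$ are distinct.

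We next choose the character. Put
\[
K=\lfloor p^{1/(3m)}\rfloor,\quad C=m!\,(d-1)!,\quad M=\Bigl\lfloor\frac{p}{4CK^{d-1}}\Bigr\rfloor,\quad c=m!\Bigl(1+M\sum_{j=1}^up^{m-1-l_j}\Bigr),
\]
and note that $\alpha=(-1)^dCM/p$ satisfies the hypothesis of Lemma \ref{lemma2.2}. When $p>m$ and $p|x$, the terms of degree $m$ and higher in the $p$-adic logarithm of $1+x$ are divisible by $q$. Hence the formula
\[
\chi(1+x)=e\Bigl(\frac1q\sum_{j=1}^{m-1}(-1)^{j-1}\frac cjx^j\Bigr)\quad(p|x)
\]
defines a character of the group of residues congruent to $1$ modulo $p$. Extend it in any way to a Dirichlet character modulo $q$. One has $p\nmid c$, so that $\chi(1+p^{m-1})=e(c/p)\ne 1$, and thus $\chi$ is primitive.

When $p^E|x$, put
\begin{equation}\label{2.1}
\psi(x)=\overline\chi(1+x)e(cx/q)=e\Bigl(\frac1q\sum_{j=2}^{m-1}(-1)^j\frac cjx^j\Bigr).
\end{equation}
As there is no linear term, this function has period $p^{m-E}$. We evaluate it at
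\[
x(\bfk)=\sum_{f\in\sF}k_fp^{E+f}\quad(|k_f|<K).
\]
For $2\le|\bfnu|<m$, the coefficient of the monomial $\bfk^\bfnu$ in the phase of \eqref{2.1} is
\begin{equation}\label{2.2}
C_\bfnu\Bigl(p^{h(\bfnu)-m}+M\sum_{j=1}^up^{h(\bfnu)-1-l_j}\Bigr),
\end{equation}
where $C_\bfnu=(-1)^{|\bfnu|}(m!/|\bfnu|)\,|\bfnu|!/\prod\nu_f!$ is a bounded integer. Since $M<p$, each summand in the parentheses is either an integer or at most $1/p$, with the exception of a summand $M/p$ arising when $h(\bfnu)=l_j$. Thus \eqref{2.2} is congruent modulo $1$ to $\alpha+O(1/p)$ when $\bfnu$ is the indicator vector of a block, and to $O(1/p)$ otherwise. Consequently,
\begin{equation}\label{2.3}
\psi(x(\bfk))=\prod_{j=1}^ue\Bigl(\alpha\prod_{f\in\sF_j}k_f\Bigr)+O(K^m/p).
\end{equation}

Now put $\Omega(\bfk)=\prod_f\omega(k_f)$, and define
\[
w_0(x)=\sum_{\bfk:\ x(\bfk)\equiv x\ ({\rm mod}\ p^{m-E})}\Omega(\bfk)\quad\text{and}\quad w(1+x)=e(cx/q)w_0(x).
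\]
We claim that $\|w\|_W\le 1$. On detecting odd $k$ by means of $\frac12(1-(-1)^k)$, we express $\Omega$ as an average of $2^D$ functions $\pm K^{-D}g_1*g_2$, where $g_1$ and $g_2$ are restrictions of a real character of $\Z^D$ to the boxes $[0,K)^D$ and $(-K,0]^D$. The homomorphism sending $\bfk$ to $x(\bfk)$ modulo $p^{m-E}$ is injective on each box, because $K<p$ and $E+\max\sF<m-E$. Hence \eqref{1.3} shows that $w_0$ has norm at most $1$ as a function on $\Z/p^{m-E}\Z$. It has the same norm as a function on $\Z/q\Z$, and the claim follows.

By the periodicity of $\psi$ and orthogonality, the sum in Lemma \ref{lemma2.1} is
\begin{equation}\label{2.4}
\sum_{b=1}^qw(b)\overline\chi(b)B(b)=q\sum_\bfk\Omega(\bfk)\psi(x(\bfk))U(\bfk;\sB),
\end{equation}
where
\[
U(\bfk;\sB)=p^{E-m}\sum_{\substack{n\in\sB\\ p^E|n}}e\bigl((1+x(\bfk))n/q\bigr).
\]
Let $y$ and $y_f$ be the digits of $p^{m-1}$ and $p^{m-1-E-f}$ in $n$. These positions are distinct and at least $E$, so the digits are independent and uniformly distributed as $n$ runs over the multiples of $p^E$. Also,
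\[
e\bigl((1+x(\bfk))n/q\bigr)=e\Bigl(\Bigl(y+\sum_fk_fy_f\Bigr)\Big/p\Bigr)+O(K/p).
\]
For odd $k$ with $|k|<K$, one has
\[
\frac1p\sum_{0\le y<(p-1)/2}e(ky/p)=\frac{\rm i}{\pi k}+O(K/p)\quad\text{and}\quad\sum_{0\le y<p}e(ky/p)=0.
\]
It follows that on the support of $\Omega$, we have $U(\bfk;\sP_0)\ll K/p$ and
\[
U(\bfk;\sP)=({\rm i}/\pi)^{D+1}\prod_fk_f^{-1}+O(K/p).
\]
In either case of the lemma, therefore, we deduce from \eqref{2.3} that \eqref{2.4} is equal to
\[
\pm q({\rm i}/\pi)^{D+1}J(\alpha)^u+O(qK^{D+m}/p).
\]
The error term is $O(q)$, since $D<m$. As $\log K\gg\log q$, the conclusion follows from Lemmas \ref{lemma2.1} and \ref{lemma2.2}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
Take $d=r-1$, $u=1$, $\sF=\{1,2,4,\ldots,2^{d-1}\}$ and $E=d2^d$. If a sum of $d$ powers of $2$ has a repeated term, then it has fewer than $d$ non-zero binary digits, and so differs from $2^d-1$. The partition with one block is therefore separating. Put $h_0=0$, $h_i=E+2^{i-1}$ $(1\le i\le d)$ and $h_{d+1}=m$. Grouping the digits of $n$ into consecutive strings, we see that
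\[
\sP=\Bigl\{\sum_{i=0}^dx_ip^{m-h_{i+1}}:0\le x_i<\theta p^{h_{i+1}-h_i}\Bigr\},
\]
and that these representations are unique. Thus $\sP$ and its translates are proper progressions of rank $r$, and the theorem follows from Lemma \ref{lemma2.3} with $\sB=\sP$.
\end{proof}

\section{A smooth decomposition of an arbitrary progression}
Both Theorem \ref{theorem1.3} and Theorem \ref{theorem1.4} rest on the following decomposition. We write $\kappa=r2^r$.

\begin{lemma}\label{lemma3.1}
Let $\sA$ be a progression of rank $r$. Then there are finitely many non-zero functions $g_j:G\rightarrow[-1,1]$, and natural numbers $t_j$, such that
\[
1_\sA=\sum_jg_j,\quad\|g_j\|_W\ll 1,\quad|\supp g_j|\ll 2^{-t_j}|\sA|,
\]
and such that for each $t\ge 1$ there are $O(t^\kappa)$ indices $j$ with $t_j\le t$.
\end{lemma}

We prepare for the proof with some notation and two further lemmas. Define $\phi:\Z^r\rightarrow G$ by $\phi(\bfx)=x_1a_1+\ldots+x_ra_r$, and let $\Lambda$ be its kernel. Put $H_i=N_i+1$. After a translation, we may suppose that $\sA=\phi(\sB)$, where
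\[
\sB=\{\bfx\in\Z^r:0<x_i<H_i\ (1\le i\le r)\}.
\]
For $\bfx\in\R^r$, put
\[
\delta_i(\bfx)=\min\{x_i,H_i-x_i\}\quad\text{and}\quad\Phi(\bfx)=\delta_1(\bfx)\cdots\delta_r(\bfx).
\]
Each $\delta_i$ is a concave function of $x_i$ with Lipschitz constant $1$, and an integer point lies in $\sB$ exactly when every $\delta_i$ is positive there. We call $\bfx\in\sB$ {\it central} if it maximises $\Phi$ on $(\bfx+\Lambda)\cap\sB$. Every element of $\sA$ is then the image of a central point. The {\it type} of $\bfx\in\sB$ is the vector $\bfsig$ of powers of $2$ with $\sigma_i\le\delta_i(\bfx)<2\sigma_i$. Given a point $\bfx$ of type $\bfsig$, we put $\rho_i=\lfloor\sigma_i/6\rfloor$, and define
\[
\sV_\bfsig=\{\phi(\bfv):\bfv\in\Z^r,\ |v_i|\le\rho_i\}\quad\text{and}\quad\sR(\bfx)=\{\bfz\in\Z^r:|z_i-x_i|\le 3\rho_i\}.
\]
Since $3\rho_i\le\frac12\delta_i(\bfx)$, one has $\sR(\bfx)\subseteq\sB$.

\begin{lemma}\label{lemma3.2}
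Let $\bfx$ and $\bfx'$ be central points of types $\bfsig$ and $\bfsig'$. Suppose that $\bfz\in\sR(\bfx)$ and $\bfz'\in\sR(\bfx')$ satisfy $\bfz'-\bfz\in 2\Lambda$. Then $4^{-r}\le\sigma_i'/\sigma_i\le 4^r$ for each $i$.
\end{lemma}

\begin{proof}
The point $\bfy=\bfx+\frac12(\bfz'-\bfz)$ lies in $\bfx+\Lambda$, and
\[
\bfy=\tfrac12(\bfx+\bfx')+\tfrac12(\bfx-\bfz)+\tfrac12(\bfz'-\bfx').
\]
Concavity and the Lipschitz property give $\delta_i(\bfy)\ge\frac14(\delta_i(\bfx)+\delta_i(\bfx'))$. Hence $\bfy\in\sB$, and the inequality $\Phi(\bfy)\le\Phi(\bfx)$ shows that
\[
\prod_{i=1}^r\bigl(1+\delta_i(\bfx')/\delta_i(\bfx)\bigr)\le 4^r.
\]
Thus $\sigma_i'<2\cdot 4^r\sigma_i$, and so $\sigma_i'\le 4^r\sigma_i$. The other inequality follows by symmetry.
\end{proof}

Our next lemma shows that central points close to a face of the box account for few elements of $\sA$.

\begin{lemma}\label{lemma3.3}
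If there is a central point of type $\bfsig$, then $|\sV_\bfsig|\le 2^{r+3}|\sA|\sigma_i/H_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $\bfx$ be such a point, and put $L=2^{r+1}\sigma_i$ and $Q=\lfloor H_i/(4L)\rfloor$. We claim that the sets $jLa_i+\sV_\bfsig$ $(0\le j\le Q)$ are disjoint. If not, then $Q\ge 1$, and $\Lambda$ contains a vector $\bfw=jL\bfe_i+\bfv$ with $1\le j\le Q$ and $|v_l|\le\sigma_l/3$ for all $l$, where $\bfe_i$ is the $i$-th unit vector. Put $\bfy=\bfx+\bfw$ if $x_i\le H_i/2$, and $\bfy=\bfx-\bfw$ otherwise. For $l\ne i$ one has $\delta_l(\bfy)\ge\frac12\delta_l(\bfx)$. One of the numbers $y_i$ and $H_i-y_i$ is equal to $\delta_i(\bfx)+jL+v_i$, which lies between $L$ and $H_i/4+3\sigma_i\le H_i/2$. Hence $\delta_i(\bfy)\ge L>2^r\delta_i(\bfx)$. It follows that $\bfy\in\sB$ and $\Phi(\bfy)>\Phi(\bfx)$, a contradiction.

The union of these $Q+1$ sets lies in the image of a box that fits inside a translate of $\sB$. Therefore $(Q+1)|\sV_\bfsig|\le|\sA|$, and the lemma follows because $Q+1>H_i/(4L)$.
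\end{proof}

\begin{proof}[The proof of Lemma \ref{lemma3.1}]
For each type $\bfsig$, choose a maximal set of central points of that type, no two of which satisfy $|x_i-x_i'|\le\rho_i$ for all $i$. The possible values of $x_i$ are covered by $12$ intervals of $\rho_i+1$ integers, so this set has at most $12^r$ elements. Let $\sX$ be the union of these sets over all types. For $\bfx\in\sX$ of type $\bfsig$, abbreviate $\sV_\bfsig$ to $\sV$, and define
\[
f_\bfx=|\sV|^{-1}1_{\phi(\bfx)+\sV+\sV}*1_\sV .
\]
Then $0\le f_\bfx\le 1$, and $f_\bfx=1$ on $\phi(\bfx)+\sV$. The support of $f_\bfx$ is $\phi(\sR(\bfx))$, which is contained in $\sA$. The sets $\sV+\sV$ and $\sV+\sV+\sV$ are covered by $2^r$ and $3^r$ translates of $\sV$, respectively. Thus, by \eqref{1.3},
\begin{equation}\label{3.1}
\|f_\bfx\|_W\le 2^{r/2}\quad\text{and}\quad|\supp f_\bfx|\le 3^r|\sV_\bfsig|.
\end{equation}
By maximality, at each element of $\sA$ at least one function $f_\bfx$ takes the value $1$. Hence
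\begin{equation}\label{3.2}
1_\sA=1-\prod_{\bfx\in\sX}(1-f_\bfx)=\sum_{\emptyset\ne\sY\subseteq\sX}g_\sY,\quad\text{where}\quad g_\sY=(-1)^{|\sY|-1}\prod_{\bfx\in\sY}f_\bfx .
\end{equation}
We take for the $g_j$ the non-zero terms of this sum.

Suppose that $g_\sY(a)\ne 0$. For each $\bfx\in\sY$, choose $\bfz_\bfx\in\sR(\bfx)$ with $\phi(\bfz_\bfx)=a$. These points lie in one coset of $\Lambda$, and hence in at most $2^r$ cosets of $2\Lambda$. This divides $\sY$ into at most $2^r$ classes. By Lemma \ref{lemma3.2}, once the type of one member of a class is known, the whole class is confined to $O(1)$ points of $\sX$. In particular $|\sY|\ll 1$, and so $\|g_\sY\|_W\ll 1$ by \eqref{1.3} and \eqref{3.1}.

Define the {\it level} of a type $\bfsig$ to be the natural number $\max_i\lfloor\log_2(H_i/\sigma_i)\rfloor$, and let $t_\sY$ be the largest level of a type occurring in $\sY$. Then Lemma \ref{lemma3.3} and \eqref{3.1} give $|\supp g_\sY|\ll 2^{-t_\sY}|\sA|$. Finally, there are at most $t^r$ types of level at most $t$. When $t_\sY\le t$ there are consequently $O(t^r)$ possibilities for each class, and $O(t^\kappa)$ possibilities for $\sY$.
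\end{proof}

\section{Low moments and the P\'olya--Vinogradov inequality}
We now sum the pieces supplied by Lemma \ref{lemma3.1}, retaining its notation.

\begin{proof}[The proof of Theorem \ref{theorem1.3}]
Each $g_j$ has non-empty support, so that $t_j\ll\log(2|\sA|)$. There are therefore $O((\log(2|\sA|))^\kappa)$ functions $g_j$, and the bound for $I_1(\sA)$ follows from the triangle inequality. When $s>1$, we have
\[
\int_{\widehat G}|\widehat g_j(\gamma)|^s\d\gamma\le|\supp g_j|^{s-1}\|g_j\|_W\ll(2^{-t_j}|\sA|)^{s-1}.
\]
Minkowski's inequality then gives
\[
I_s(\sA)^{1/s}\ll|\sA|^{1-1/s}\sum_{t\ge 1}t^\kappa2^{-t(1-1/s)}\ll|\sA|^{1-1/s}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.4}]
Since $\chi$ is primitive, its Fourier transform is bounded by $q^{1/2}$. Parseval's identity and the trivial bound therefore yield
\[
\sum_{n=1}^qg_j(n)\chi(n)\ll\min\{q^{1/2},2^{-t_j}|\sA|\}.
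\]
Put $T=\lceil\log_2(2+|\sA|q^{-1/2})\rceil$. Using the first bound when $t_j\le T$ and the second otherwise, we obtain
\[
\sum_{n\in\sA}\chi(n)\ll q^{1/2}T^\kappa+|\sA|\sum_{t>T}t^\kappa2^{-t}\ll q^{1/2}T^\kappa.\qedhere
\]
\end{proof}

The last proof applies equally to any bounded function on $\Z/q\Z$ whose Fourier transform is $O(q^{1/2})$.

\section{Large character sums, II}
An improper progression can be used to express a choice between alternatives, by a device familiar from integer programming. With $k$ successive choices, we express the condition that at least one of $2^k$ specified digits is large. This produces a set to which Lemma \ref{lemma2.3} applies with $D$ exponentially large in terms of the rank.

\begin{proof}[The proof of Theorem \ref{theorem1.5}]
Put $k=\lfloor r/4\rfloor-1$. Since $S_r^*(\chi)$ is non-decreasing in $r$, it suffices to construct a progression of rank $4k+4$. Let
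\[
\sF=\{\varepsilon_1+3\varepsilon_2+\ldots+3^{k-1}\varepsilon_k:\varepsilon_i\in\{0,1\}\},
\]
and partition $\sF$ into the $u=2^{k-1}$ pairs whose members differ only in $\varepsilon_1$. No carries occur when two elements of $\sF$ are added in base $3$, and the sum of a pair has digits $1,2\varepsilon_2,\ldots,2\varepsilon_k$. The partition is therefore separating, with $d=2$. Put
\[
F=1+\max\sF,\quad E=10kF,\quad q=p^{3E},\quad P=p^F,\quad L=P^2,
\]
and define $\theta$, $\sP_0$ and $\sP$ as in \S2. Each multiple of $p^E$ modulo $q$ is uniquely of the form
\[
n=p^En_1+p^{2E-F}n_2+p^{2E}n_3\quad(0\le n_1<p^{E-F},\ 0\le n_2<P,\ 0\le n_3<p^E).
\]
It lies in $\sP_0\setminus\sP$ if and only if $n_3<\theta p^E$ and
\begin{equation}\label{5.1}
\{p^fn_2/P\}\ge\theta\quad\text{for some $f\in\sF$}.
\end{equation}

We encode \eqref{5.1} by linear equations in the $4k+2$ integer variables $y$, $z$ and $u_i,u_i',v_i,v_i'$ $(1\le i\le k)$. We require that $0\le u_1,v_1,y<P$ and $\theta P\le z<P$, and that the remaining variables lie in $[0,L+1]$. The equations are
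\begin{align}
(L+1)(u_i+u_i')+L(v_i+v_i')&=L(L+1)&&(1\le i\le k),\label{5.2}\\
u_i+p^{3^{i-1}}v_i&=u_{i+1}+v_{i+1}&&(1\le i<k),\label{5.3}\\
u_k+p^{3^{k-1}}v_k&=Py+z.\label{5.4}
\end{align}
We claim that the values taken by $u_1+v_1$ on the solutions are precisely the integers $n_2\in[0,P)$ satisfying \eqref{5.1}.

Consider first a solution. Since $L$ and $L+1$ are coprime, equation \eqref{5.2} forces $(u_i+u_i',v_i+v_i')$ to be $(L,0)$ or $(0,L+1)$. Put $\varepsilon_i=0$ in the first case and $\varepsilon_i=1$ in the second. Then $u_iv_i=0$, so that $n_2=u_1+v_1<P$, and
\[
u_i+p^{3^{i-1}}v_i=p^{\varepsilon_i3^{i-1}}(u_i+v_i).
\]
Hence \eqref{5.3} and \eqref{5.4} give $p^fn_2=Py+z$ with $f=\sum\varepsilon_i3^{i-1}$, and \eqref{5.1} holds. Conversely, suppose that $n_2\in[0,P)$ satisfies \eqref{5.1} with this $f$. Starting from $u_1+v_1=n_2$, we define $u_i$ and $v_i$ successively by \eqref{5.3}, taking $v_i=0$ when $\varepsilon_i=0$ and $u_i=0$ when $\varepsilon_i=1$. All these values are at most $p^fn_2<L$. We can therefore solve \eqref{5.2} for $u_i',v_i'$, and \eqref{5.4} for $y,z$, within the permitted ranges. This proves the claim.

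Write the $2k$ equations as $\ell_j=0$ $(1\le j\le 2k)$, and put $\ell=\sum_jP^{5(j-1)}\ell_j$. Each $\ell_j$ is an integral affine form which is $O(P^4)$ throughout the box of variables. When $p$ is large, it follows that $|\ell|<P^{10k}=p^E$ on this box, and that $\ell$ vanishes only when every $\ell_j$ does. Thus $p^E|\ell$ if and only if the equations hold. Let $\sB$ be the set of residues modulo $q$ of
\[
\ell+p^En_1+p^{2E-F}(u_1+v_1)+p^{2E}n_3,
\]
where the $4k+2$ variables range over the whole box, and $0\le n_1<p^{E-F}$ and $0\le n_3<\theta p^E$. Then $\sB$ is a progression of rank $4k+4$, and it contains the same multiples of $p^E$ as $\sP_0\setminus\sP$. Lemma \ref{lemma2.3} supplies a primitive character whose sum over some translate of $\sB$ is $\gg q^{1/2}(\log q)^{2^{k-1}}$ in modulus, as required.
\end{proof}

\section{Progressions of small rank}
The distinction between ranks three and four in Theorem \ref{theorem1.6} has a geometric origin. We use the following theorem of Boissonnat, Sharir, Tagansky and Yvinec \cite{BSTY1998}: for fixed $d\ge 2$, the union of $n$ axis-parallel cubes of equal size, in general position in $\R^d$, has $O(n^{\lfloor d/2\rfloor})$ vertices. This bound is linear for $d=2$ and $d=3$. We begin by restating it in terms of the difference operators $\Delta_af(x)=f(x)-f(x-a)$.

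\begin{lemma}\label{lemma6.1}
Let $d\in\{2,3\}$, let $\sB=\Z^d\cap\prod_{i=1}^d[0,N_i)$, and let $\sX\subset\Z^d$ be finite. Then $\Delta_{\bfe_1}\cdots\Delta_{\bfe_d}1_{\sB+\sX}$ is supported on $O(|\sX|)$ points.
\end{lemma}

\begin{proof}
For each $\bfx\in\sX$, displace the real box $\bfx+\prod[-\frac12,N_i-\frac12]$ by a small generic vector. The union $U$ of the displaced boxes meets $\Z^d$ in $\sB+\sX$. On rescaling the axes, we see from the theorem just quoted that $U$ has $O(|\sX|)$ vertices.

Suppose that the mixed difference is non-zero at $\bfy$. The hyperplanes containing the faces of the boxes cut the cube $\bfy-[0,1]^d$ into a grid of cells, and $1_U$ is constant on the interior of each. By telescoping, the alternating sum of $1_U$ over the corners of the cube is the sum, over the interior nodes of the grid, of the alternating sums over the $2^d$ adjacent cells. At some node the latter sum is non-zero. Then $U$ is not locally invariant there in any coordinate direction, so the node is a vertex of $U$. Distinct points $\bfy$ give distinct vertices, and the lemma follows.
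\end{proof}

Now let $\sA$ be the progression \eqref{1.1}, with $r=3$ and $a_0=0$. We may suppose that $N_i$ does not exceed the order of $a_i$, whence $N_i\le|\sA|$. For $S\subseteq\{1,2,3\}$, put $F_S=(\prod_{i\in S}\Delta_{a_i})1_\sA$.

\begin{lemma}\label{lemma6.2}
The support of $F_S$ is covered by $O(1)$ translates of the set
\[
\Bigl\{\sum_{i\notin S}x_ia_i:0\le x_i<N_i\Bigr\}.
\]
\end{lemma}

\begin{proof}
This is trivial when $S$ is empty. If exactly one of $y$ and $y-a_i$ lies in $\sA$, then its representations have $x_i=0$ or $x_i=N_i-1$, respectively. This settles the case $S=\{i\}$.

For the remaining cases, we first show that
\begin{equation}\label{6.1}
|\supp F_{\{1,2,3\}}|\ll 1\quad\text{and}\quad|\supp F_{\{1,2\}}|\ll N_3.
\end{equation}
Define $\phi$ and $\Lambda$ as in \S3, and $\sB$ as in Lemma \ref{lemma6.1}, so that $1_\sA\circ\phi=1_{\sB+\Lambda}$. Fix a basis of $\Lambda$, and let $\sX_R$ be the set of elements of $\Lambda$ whose coordinates in this basis lie in $[-R,R]$. Choose a preimage $\bfy\in\Z^3$ of each point of $\supp F_S$. There is an integer $R_0$, independent of $R$, such that $1_{\sB+\sX_R}$ and $1_{\sB+\Lambda}$ agree on all the sets $\bfy+\sX_{R-R_0}-\{0,1\}^3$. Hence
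\[
|\supp F_S|\,|\sX_{R-R_0}|\le\Bigl|\supp\Bigl(\prod_{i\in S}\Delta_{\bfe_i}\Bigr)1_{\sB+\sX_R}\Bigr|.
\]
When $S=\{1,2,3\}$, the right hand side is $O(|\sX_R|)$ by Lemma \ref{lemma6.1}. When $S=\{1,2\}$, we apply that lemma in each plane with $x_3$ a fixed integer. Every translate of $\sB$ meets $N_3$ such planes, so the right hand side is $O(N_3|\sX_R|)$. We obtain \eqref{6.1} on letting $R\rightarrow\infty$.

By symmetry, only $S=\{1,2\}$ remains to be considered. The support of $F_S$ is a disjoint union of complete cosets of the group generated by $a_3$, and of maximal strings $y,y+a_3,\ldots,y+ja_3$. The first point of each string lies in $\supp F_{\{1,2,3\}}$, and each coset has at least $N_3$ elements. By \eqref{6.1}, there are thus $O(1)$ strings and cosets, each having $O(N_3)$ elements. This gives the required covering.
\end{proof}

For the lower bound, we use a simple test for a set to have a large first moment.

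\begin{lemma}\label{lemma6.3}
Let $\sA\subseteq G$ be finite, let $\lambda:\Z^D\rightarrow G$ be an affine map, and let $N\ge 2$. Suppose that
\[
1_\sA(\lambda(\bfn))=\Psi({\rm sgn}\,n_1,\ldots,{\rm sgn}\,n_D)\quad(1\le|n_i|\le N),
\]
where $\sum_{\boldsymbol\varepsilon\in\{\pm1\}^D}\varepsilon_1\cdots\varepsilon_D\Psi(\boldsymbol\varepsilon)\ne 0$. Then $I_1(\sA)\gg_D(\log N)^D$.
\end{lemma}

\begin{proof}
The sum of $1_\sA(\lambda(\bfn))/(n_1\cdots n_D)$ over $1\le|n_i|\le N$ is a non-zero integer multiple of $(\sum_{n\le N}1/n)^D$. On the other hand, the sums $\sum_{1\le|n|\le N}e(n\beta)/n$ are bounded uniformly in $N$ and $\beta$, so Fourier inversion shows that this sum is $O_D(I_1(\sA))$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.6}]
For the first assertion, it suffices to show in the setting of Lemma \ref{lemma6.2} that
\begin{equation}\label{6.2}
I_1(\sA)\ll\log(2N_1)\log(2N_2)\log(2N_3),
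\end{equation}
since smaller ranks are covered by taking some $N_i$ equal to $1$. Given $\gamma\in\widehat G$, write $\gamma(a_i)=e(\beta_i)$, and let $S$ be the set of $i$ with $\|\beta_i\|>1/(2N_i)$. For $i\in S$, let $T_i$ be the largest power of $2$ with $T_i\|\beta_i\|\le\frac12$. Then $T_i<N_i$ and $|1-e(T_i\beta_i)|\ge 1$. For $i\notin S$, put $T_i=N_i$. Let $\sA_{\mathbf T}$ be the progression obtained from $\sA$ on replacing each $N_i$ by $T_i$.

The function $(\prod_{i\in S}\Delta_{T_ia_i})1_\sA$ is bounded by $8$, and is the sum of the translates of $F_S$ by the elements $\sum_{i\in S}x_ia_i$ with $0\le x_i<T_i$. By Lemma \ref{lemma6.2}, its support is covered by $O(1)$ translates of $\sA_{\mathbf T}$. Taking its Fourier transform at $\gamma$, we deduce that
\begin{equation}\label{6.3}
\widehat{1_\sA}(\gamma)\ll|\sA_{\mathbf T}|.
\end{equation}
Next, let $\sA'$ be the set of sums $\sum x_ia_i$ with $0\le x_i\le T_i/9$, so that $|\sA_{\mathbf T}|\le 9^3|\sA'|$. Every $\gamma$ giving rise to $\mathbf T$ satisfies $\|\beta_i\|\le 1/(2T_i)$ for all $i$, and hence has real part at least $\frac12$ on $\sA'$. By Parseval's identity, these characters have measure at most $4/|\sA'|$. In view of \eqref{6.3}, each $\mathbf T$ contributes $O(1)$ to $I_1(\sA)$. There are $O(\log(2N_i))$ choices for $T_i$, and \eqref{6.2} follows.

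We turn to the second assertion, and start with $r=4$. Let $W\ge 3$ be an integer, and put $Y=W^3$ and $\bfv=(W,-W-1)$. For $\bfy\in\Z^2$, write
\[
\xi(\bfy)=(W+1)y_1+Wy_2\quad\text{and}\quad\eta(\bfy)=y_1+y_2.
\]
The kernel of $\xi$ is generated by $\bfv$, and $\eta(\bfv)=-1$. Define $\phi:\Z^2\times\Z^2\rightarrow\Z^2$ by
\[
\phi(\bfy,\bfy')=\bigl(\xi(\bfy)+\xi(\bfy'),\ (W+1)\xi(\bfy)+WY(\eta(\bfy)+\eta(\bfy'))\bigr),
\]
and let $\sA$ be the image of $\Z^4\cap[0,2Y]^4$. For $1\le|n_i|<W$, we determine when $\sA$ contains
\[
\lambda(\bfn)=\phi\bigl((n_1,n_2),\ (n_3,n_4+Y)+n_5\bfv\bigr).
\]
Since $W+1$ and $WY$ are coprime, the preimages of $\lambda(\bfn)$ are the pairs
\[
\bfy=(n_1,n_2+jY)+l\bfv,\quad\bfy'=(n_3,n_4+(1-j)Y)+l'\bfv,
\]
with $j,l,l'\in\Z$ and $l+l'=n_5+j(W+1)$. For a preimage in the box, both $\xi(\bfy)$ and $\xi(\bfy')$ are non-negative. As $(2W+1)(W-1)<WY$, this forces $j\in\{0,1\}$.

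When $j=0$, the point $\bfy$ lies in $[0,2Y]^2$ if and only if $l=0$ and $n_1,n_2>0$. Then $l'=n_5$, and $\bfy'$ lies in $[0,2Y]^2$ if and only if $n_5>0$. When $j=1$, the point $\bfy'$ lies in $[0,2Y]^2$ if and only if $l'=0$ and $n_3,n_4>0$. Then $2\le l\le 2W$, and $\bfy$ lies in $[0,2Y]^2$ automatically. Thus $\lambda(\bfn)\in\sA$ precisely when
\[
n_1,n_2,n_5>0\quad\text{or}\quad n_3,n_4>0.
\]
The hypothesis of Lemma \ref{lemma6.3} therefore holds with $D=5$ and $N=W-1$, the alternating sum being $-1$.

For general $r\ge 4$, we replace $\sA$ by $\sA\times\{0,\ldots,W\}^{r-4}\subset\Z^{r-2}$, and append the coordinates $n_6,\ldots,n_{r+1}$ to $\lambda(\bfn)$. The same hypothesis then holds with $D=r+1$. Finally, take $W=\lfloor q^{1/(8r)}\rfloor$, and map $\bfz\in\Z^{r-2}$ to $\sum_iz_iW^{8(i-1)}$ modulo $q$. The elements of the progression and the points $\lambda(\bfn)$ have coordinates $O(W^7)$, so this homomorphism is injective on their union when $q$ is large. Applying Lemma \ref{lemma6.3} in $\Z/q\Z$, we obtain a progression of rank $r$ whose first moment is $\gg(\log q)^{r+1}$.
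\end{proof}

\end{document}
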